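\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Boson Doubling to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice scalar field whose inverse propagator has several minima describes
several particles with one bare quartic coupling. Such models have been shown to
be renormalizable at one loop. We determine, among all finite-range kinetic
terms in four dimensions with nondegenerate minima, those which are
renormalizable to all orders. The minima must form one coset, or two opposite
cosets, of a finite group of momentum shifts, and every shift which permutes the
minima must be an exact symmetry of the kinetic term. In every other case
renormalizability fails at one or at two loops. The sixteen-particle model of
Mohrbach, B\'erard and Gosselin satisfies the criterion, and its mass splitting
needs no counterterm at any order.
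\end{abstract}

\maketitle

\section{Introduction}

Power counting divides the operators of a Lagrangian into a few which survive
the removal of the cutoff and infinitely many which do not. On a lattice this
division presupposes that the light modes lie near a single point of the
Brillouin zone. Couplings beyond nearest neighbors can create further minima of
the dispersion relation, and each minimum is a particle. The low energy theory
then has many marginal couplings, one for each scattering channel. The bare
action still has only the on-site coupling $\lambda\varphi^4$, and it is not
clear why one counterterm should make all the channels finite.

Branchina, Mohrbach and Polonyi \cite{bmp} found that it does so at one loop in
a model with two minima. Mohrbach, B\'erard and Gosselin \cite{mbg} found the
same for a model with sixteen minima and unequal masses. Both papers observe
that the lattice splits into sublattices in the degenerate limit, and
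Ref.~\cite{bmp} traces the one-loop cancellation to the associated symmetry.

In this letter we answer the question to all orders, for any finite-range
kinetic term with nondegenerate minima. The one-loop order forces all the
particles to share one light cone and fixes the arrangement of the minima. The
two-loop order imposes a further condition, which involves the dispersion
relation in the whole zone. In particular, a dimension six operator can leave a
model renormalizable at one loop and spoil it at two. No condition arises after
that. The models of Refs.~\cite{bmp,mbg} pass both tests.

For propagators without doublers, renormalizability to all orders was proved by
Reisz \cite{reisz}; see also Ref.~\cite{bk}. Giedt \cite{giedt} extended the
power counting theorem to staggered fermions. The closest all-order work is that
of Pernici, Raciti and Riva \cite{prr}, who treat fermion doublers by rewriting
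the theory on a coarser lattice. Their device could also be applied to the two
scalar models above. It requires commensurate minima, however, and it does not
decide which kinetic terms need only one coupling. That question is a lattice
analogue of the reduction of couplings \cite{zim}, and its solution is our main
result. Our all-order estimates use the flow equation of Polchinski \cite{pol}
and the induction of Keller, Kopper and Salmhofer \cite{kks}, with a periodic
cutoff as in Ref.~\cite{prr}. We extend them to arbitrarily placed minima and
give the proof in full.

\section{The model}

We consider one real field on $\mathbb{Z}^4$, in lattice units. Momenta belong
to the group $\mathcal{B}=(\mathbb{R}/2\pi\mathbb{Z})^4$, and
$\int_p=\int_{\mathcal B}d^4p/(2\pi)^4$. With $a$ the lattice spacing, the action
is
\begin{equation}
S=\frac12\int_p\varphi(-p)\Big[\epsilon(p)+a^2M(p)+\sum_{r\ge1}g^rs_r(p)\Big]
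\varphi(p)+\frac{\lambda}{4!}\sum_x\varphi(x)^4 ,
\label{action}
\end{equation}
where $\lambda=g+\lambda_2g^2+\cdots$. The functions $\epsilon$, $M$ and $s_r$
are real even trigonometric polynomials. Only the counterterms $s_r$ and
$\lambda_r$ depend on $a$. We require $s_1$ to be independent of $p$, as is the
one-loop self-energy which it subtracts. The $s_r$ with $r\ge2$ are unrestricted.

We assume that $\epsilon\ge0$, and that it vanishes on a nonempty set $V=-V$ of
$N$ points, which we call valleys. At each $P\in V$ we assume
\begin{equation}
\epsilon(P+y)=E_P(y)+O(|y|^3),\qquad m_P^2=M(P)>0,
\end{equation}
where $E_P=E_{-P}$ is a positive definite quadratic form. The valleys need not be
commensurate with the lattice. All our statements concern formal power series in
$g$ around the vacuum $\varphi=0$.

The model of Ref.~\cite{mbg} has a nearest-neighbor coupling $J=\mu^2a^2$ and an
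axial second-neighbor coupling $K=1/4$. It corresponds to
\begin{equation}
\epsilon=\sum_\nu\sin^2p_\nu,\qquad M=m^2+2\mu^2\sum_\nu(1-\cos p_\nu),\qquad
V=\{0,\pi\}^4 .
\label{mbg}
\end{equation}
The model of Ref.~\cite{bmp} has $\epsilon=\hat p^2(1-\hat p^2/16)$, with
$\hat p^2=4\sum_\nu\sin^2(p_\nu/2)$, and $V=\{0,(\pi,\pi,\pi,\pi)\}$.

\section{The elementary excitations}

Let $d(p)$ be the distance from $p$ to $V$. For small $a$ the propagator
$G=(\epsilon+a^2M)^{-1}$ obeys
\begin{equation}
0<G(p)\le\frac{C}{(d(p)+a)^2},\qquad \lim_{a\to0}a^2G(Q+aq)=G_Q(q).
\label{G}
\end{equation}
Here $G_Q(q)=(E_Q(q)+m_Q^2)^{-1}$ for $Q\in V$, and $G_Q=0$ otherwise. Thus there
is one particle in each valley.

Let $\mathcal{A}_n$ be the sum of the connected graphs with $n$ legs and at least
one vertex, with the free external propagators removed and the sign convention
$\mathcal{A}_4=g+\cdots$. We call the model \emph{renormalizable} if the
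counterterms in (\ref{action}) can be chosen so that all the functions
\begin{equation}
a^{n-4}\mathcal{A}_n(P_1+ak_1,\dots,P_n+ak_n),\qquad
P_i\in V,\quad\sum_iP_i=0,\quad\sum_ik_i=0,
\label{amp}
\end{equation}
converge as $a\to0$, at every order in $g$. The 1PI functions
$a^{-2}\Gamma^{(2)}$ and $\Gamma^{(4)}$ then converge as well, because
$1/\Gamma^{(2)}=G-G^2\mathcal{A}_2$ and
$\mathcal{A}_4=\Gamma^{(4)}\prod_i(1-G\mathcal{A}_2)(p_i)$.

Two finite groups of momentum shifts will appear:
\begin{equation}
H=\{h:\ V+h=V\},\qquad
H_0=\{h:\ \epsilon(p+h)=\epsilon(p)\ \text{for all }p\}\subset H .
\end{equation}
We write $\bar M(p)=|H_0|^{-1}\sum_{h\in H_0}M(p+h)$ and $\ell=\ln(1/a)$. A
\emph{quartet} is a sequence of four valleys with zero sum. Two quartets are in
the same \emph{class} if they are related by permutations, an overall sign, and
shifts $P_i\to P_i+h_i$ with $h_i\in H_0$ and $\sum_ih_i=0$.

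Our main result is that \emph{the model is renormalizable if and only if}
\begin{equation}
V=(P+H)\cup(-P+H)\quad\text{for }P\in V
\label{one}
\end{equation}
\emph{and}
\begin{equation}
H=H_0 .
\label{two}
\end{equation}
The two cosets in (\ref{one}) may coincide. The result follows from three more
precise statements.

\medskip\noindent
\textbf{(A)} \emph{One can choose $\lambda_2$ so that $\Gamma^{(4)}$ is bounded
at order $g^2$ on every quartet if and only if (\ref{one}) holds and all the
$E_P$ equal one form $E$.}

\medskip\noindent
\textbf{(B)} \emph{Suppose that $\lambda_2$ is so chosen, and that
$a^{-2}\Gamma^{(2)}$ is bounded on $V$ at order $g$. For $P\in V$ and $h\in H$,
the coefficient of $g^3$ in}
\begin{equation}
\Gamma^{(4)}(P+h,P-h,-P,-P)-\Gamma^{(4)}(P,P,-P,-P)
\label{diff}
\end{equation}
\emph{is, whatever the other counterterms,}
\begin{equation}
\frac{(N+|H|)\,\ell}{16\pi^2\sqrt{\det E}}
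\int_p\Big(\frac1{\epsilon(p+h)}-\frac1{\epsilon(p)}\Big)^2+o(\ell).
\label{obstruction}
\end{equation}
\emph{The integral is finite, and it vanishes only for $h\in H_0$.}

\medskip\noindent
\textbf{(C)} \emph{For any $\epsilon$, allow one finite-range quartic coupling
for each class of quartets. Then the counterterms can be chosen so that the
functions (\ref{amp}) converge at every order, with an error $O(a\ell^c)$
uniformly for bounded $k_i$, where $c$ depends on the order. The counterterms
depend on $M$ only through $\bar M$. If (\ref{one}) and (\ref{two}) hold, there
is a single class and its coupling is the on-site $\lambda$.}

\medskip
The models of Refs.~\cite{mbg,bmp} have $V=H=H_0$, so they are renormalizable to
all orders in their paramagnetic phases. By contrast, consider
\begin{equation}
\epsilon=\sum_\nu\sin^2p_\nu\,\big(1+\gamma\cos p_\nu\sin^2p_\nu\big),\qquad
0<|\gamma|<1 .
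\label{counter}
\end{equation}
It has the same valleys, the same hypercubic symmetry and the same classical
continuum limit as (\ref{mbg}), but $H_0=\{0\}$. It is renormalizable at one
loop and not at two.

\section{The perturbation expansion}

We need the integrals
\begin{equation}
B(k)=\int_pG(p)G(p+k),\qquad W(p,p')=\int_kB(k)G(k+p)G(k-p'),
\end{equation}
and the one-loop self-energy $\Sigma=s_1+\frac12\int_pG$. The four-point function
is
\begin{align}
\Gamma^{(4)}={}&\lambda-\frac{\lambda^2}2\sum_{j=2}^4B(p_1+p_j)
+\frac{g^3}4\sum_{j=2}^4B(p_1+p_j)^2+\frac{g^3}2\sum_{i<j}W(p_i,p_j)\nonumber\\
&+g^3\,\Sigma\sum_{j=2}^4\int_pG(p)^2G(p+p_1+p_j)+O(g^4).
\label{gamma4}
\end{align}

\subsection{One loop}

For a unit vector $\omega$, put $w_Q(\omega)=1/E_Q(\omega)$ if $Q\in V$, and
$w_Q=0$ otherwise. For fixed $Q$ and $q$ we have
\begin{equation}
B(Q+aq)=b(Q)\,\ell+O(1),\qquad
b(Q)=\sum_{P\in V}\int_{S^3}\frac{d\omega}{(2\pi)^4}\,w_Pw_{P+Q}.
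\label{bubble}
\end{equation}
Indeed, a single singular factor is integrable by (\ref{G}). A divergence can
therefore come only from $p=P+y$, with $y$ small and both $P$ and $P+Q$ in $V$.
The region $|y|\le a$ contributes $O(1)$. For $|y|\ge a$ the integrand is
$[E_P(y)E_{P+Q}(y)]^{-1}+O(|y|^{-3}+a|y|^{-5})$, which gives (\ref{bubble}).

It follows that a suitable $\lambda_2$ exists exactly when
$T=\sum_{j=2}^4b(P_1+P_j)$ takes the same value on all quartets. Suppose it does.
On the quartet $(P,-P,P',-P')$ its value is $T_{PP'}=b(0)+b(P+P')+b(P-P')$.
Expanding the square, one verifies the identity
\begin{equation}
T_{PP}+T_{P'P'}-2T_{PP'}=\frac12\sum_Q\int_{S^3}\frac{d\omega}{(2\pi)^4}
\big(w_{Q+P}+w_{Q-P}-w_{Q+P'}-w_{Q-P'}\big)^2 ,
\label{square}
\end{equation}
in which only finitely many $Q\in\mathcal{B}$ contribute. Every term on the right
must vanish. The term $Q=0$ gives $E_P=E_{P'}$, so there is a common form $E$.
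The remaining terms then say that
\begin{equation}
n(Q)=1_V(Q+P)+1_V(Q-P)
\end{equation}
does not depend on the valley $P$ used to compute it. Here $1_V$ is the indicator
function of $V$. In particular $n(Q)=2$ if and only if $Q+V\subset V$, that is,
$Q\in H$.

Now take $P,P'\in V$. Computing with $P'$ shows that $n(2P')\ge1$. Computing with
$P$ then shows that $2P'-\sigma P\in V$ for some sign $\sigma$. For
$Q=P'-\sigma P$, both $Q+P'$ and $Q-P'$ are thus valleys. Hence $n(Q)=2$ and
$P'\in\sigma P+H$. This proves (\ref{one}).

Conversely, assume (\ref{one}). We claim that every quartet is, up to a
permutation,
\begin{equation}
(P+h_1,\,P+h_2,\,-P+h_3,\,-P+h_4),\qquad h_i\in H,\quad\sum_ih_i=0 .
\label{quartet}
\end{equation}
This is clear if $2P\in H$. If $2P\notin H$, then also $4P\notin H$, since
otherwise the shift by $2P$ would exchange the two cosets and so belong to $H$.
A quartet must therefore contain two members of each coset, which is
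(\ref{quartet}). If all the $E_P$ equal $E$, then
\begin{equation}
b(Q)=\kappa\,|V\cap(V+Q)|,\qquad\kappa=\big(8\pi^2\sqrt{\det E}\,\big)^{-1}.
\end{equation}
This function is even and $H$-periodic, so $T$ is constant by (\ref{quartet}).
This proves (A).

We note two consequences. Since $T_{PP'}=T_{PP}$, and since $n=2$ exactly on $H$,
\begin{equation}
b(P'-P)+b(P'+P)=b(0)+b(2P)=\kappa\,(N+|H|)\qquad(P,P'\in V).
\label{sumrule}
\end{equation}
Also, (\ref{quartet}) shows that there is only one class of quartets when
(\ref{one}) and (\ref{two}) hold.

\subsection{Two loops}

The hypotheses of (B) give $\lambda_2=\frac12[2b(0)+b(2P)]\ell+O(1)$ and
$\Sigma=O(a^2)$. The term containing $\Sigma$ in (\ref{gamma4}) is then bounded,
by H\"older's inequality and $\int_pG^3=O(a^{-2})$.

Fix $h\in H$. The quadratic forms at the valleys agree, so
$|\epsilon(p+h)-\epsilon(p)|\le C\,d(p)^3$. Therefore
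\begin{equation}
|G(p+h)-G(p)|\le C\big[(d(p)+a)^{-1}+a^2(d(p)+a)^{-4}\big].
\label{dG}
\end{equation}
Consider
\begin{equation}
D=B(0)-B(h)=\frac12\int_p\big(G(p+h)-G(p)\big)^2 .
\end{equation}
By (\ref{dG}), the region $Ra\le d\le\delta$ contributes $O(R^{-4}+\delta^2)$.
Bounded convergence applies in the region $d\ge\delta$ and, after rescaling, in
the region $d\le Ra$. Letting first $a\to0$, and then $R\to\infty$ and
$\delta\to0$, we obtain $D\to D_{\rm lat}+D_{\rm mass}$, with the finite integrals
\begin{equation}
D_{\rm lat}=\frac12\int_p\Big(\frac1{\epsilon(p+h)}-\frac1{\epsilon(p)}\Big)^2,
\qquad
D_{\rm mass}=\frac12\sum_{P'\in V}\int\frac{d^4q}{(2\pi)^4}\,(G_{P'+h}-G_{P'})^2 .
\end{equation}

The channel momenta of the two quartets in (\ref{diff}) are $(2P,h,h)$ and
$(2P,0,0)$. The counterterm $\lambda_3$ cancels in the difference, whose $g^3$
coefficient is
\begin{equation}
2\lambda_2D-\frac D2\big[B(0)+B(h)\big]
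+\int_kB(k)\Big[\frac12f^0(k)+f^+(k)+f^-(k)\Big]+O(1),
\label{third}
\end{equation}
where
\begin{align}
f^0(k)&=G(k+P+h)G(k-P+h)-G(k+P)G(k-P),\nonumber\\
f^\pm(k)&=\big[G(k+P\pm h)-G(k+P)\big]G(k+P).
\end{align}
By (\ref{bubble}), (\ref{sumrule}) and $b(h)=b(0)$, the first two terms of
(\ref{third}) add up to
\begin{equation}
\kappa(N+|H|)(D_{\rm lat}+D_{\rm mass})\,\ell+o(\ell).
\label{chain}
\end{equation}

Let $f$ be any of $f^0,f^\pm$, and let $\rho(k)$ be the distance from $k$ to the
finite set $V+V$. From (\ref{G}) and (\ref{dG}),
\begin{equation}
|f|\le C\big[(\rho+a)^{-3}+a^2(\rho+a)^{-6}\big].
\label{fbound}
\end{equation}
With $f_Q(q)=\lim_{a\to0}a^4f(Q+aq)$, we claim that
\begin{equation}
\lim_{a\to0}\frac1\ell\int_kB(k)f(k)
=\sum_{Q\in V+V}b(Q)\int\frac{d^4q}{(2\pi)^4}\,f_Q(q).
\label{limit}
\end{equation}
To see this, note that $0\le B(k)\le B(0)$ by the Schwarz inequality, so $B/\ell$
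is uniformly bounded. By (\ref{bubble}) it tends to zero at every $k\notin V+V$.
In the region $\rho\ge Ra$, the first term of (\ref{fbound}) thus contributes
$o(1)$ by dominated convergence, and the second contributes $O(R^{-2})$. In the
region $\rho\le Ra$ we put $k=Q+aq$ and use (\ref{bubble}) with bounded
convergence. Letting $R\to\infty$ gives (\ref{limit}).

For $f^0$ the sum in (\ref{limit}) vanishes, because $b$ is $H$-periodic. For
$f^\pm$ the same periodicity gives
\begin{align}
\sum_Qb(Q)f^\pm_Q&=\sum_{P'\in V}b(P'-P)\,(G_{P'\pm h}-G_{P'})G_{P'}\nonumber\\
&=-\frac12\sum_{P'\in V}b(P'-P)\,(G_{P'+h}-G_{P'})^2 .
\end{align}
The substitution $P'\to-P'-h$ preserves the square and turns $b(P'-P)$ into
$b(P'+P)$. We average the two expressions and use (\ref{sumrule}). Each of
$f^+$ and $f^-$ then contributes $-\frac12\kappa(N+|H|)D_{\rm mass}\,\ell+o(\ell)$
to (\ref{third}). Together they cancel the mass-dependent part of (\ref{chain}).
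What remains is $\kappa(N+|H|)D_{\rm lat}\,\ell+o(\ell)$, which is
(\ref{obstruction}). This proves (B).

\section{The higher orders}

We now prove (C). In this section neither (\ref{one}) nor (\ref{two}) is assumed.

\subsection{The counterterms}

Call a function of $n$ momenta with zero sum \emph{invariant} if it is smooth,
real, symmetric, even, and unchanged by the shifts $p_i\to p_i+h_i$ with
$h_i\in H_0$ and $\sum_ih_i=0$. Invariant trigonometric polynomials are
$C^2$-dense among such functions, as one sees by approximating and then averaging
over the finite symmetry group. We can therefore fix finite-dimensional spaces
$\mathcal{S}_4$ and $\mathcal{S}_2$ of invariant trigonometric polynomials,
independent of $a$ and $M$, with the following properties.
\begin{itemize}
\item Each invariant function of four momenta agrees on the quartets with exactly
one element of $\mathcal{S}_4$, and $1\in\mathcal{S}_4$.
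\item Each invariant function of $(p,-p)$ agrees to second order at the valleys
with exactly one element of $\mathcal{S}_2$, and $1,\epsilon\in\mathcal{S}_2$.
\end{itemize}
The dimension of $\mathcal{S}_4$ is the number of classes. We take
$s_r\in\mathcal{S}_2$ and replace $\lambda$ by $\sum_rg^ru_r$ with
$u_r\in\mathcal{S}_4$. If there is one class, the $u_r$ are constants and the
action is (\ref{action}).

Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For $\Lambda\ge1$ and $0\le t\le1$ put
\begin{equation}
C^\Lambda(p)=\frac{1-\chi\big(\epsilon(p)/a^2\Lambda^2\big)}
{\epsilon(p)+a^2M_t(p)},\qquad M_t=\bar M+t(M-\bar M).
\end{equation}
The parameter $t$ switches on the mass splitting. Let $L^\Lambda_{r,n}$ be the
coefficient of $g^r$ in $\mathcal{A}_n$ when $G$ is replaced by $C^\Lambda$. It is
a finite sum of graphs, and it vanishes if $n$ is odd or $n>2r+2$. At $t=0$ it is
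invariant, because a shift of the external momenta changes each line momentum by
an element of $H_0$.

At $\Lambda=1$ and $t=0$ we impose
\begin{equation}
L_{r,4}=\delta_{r1}\ \text{on the quartets},\qquad
\partial_p^wL_{r,2}(p,-p)=0\ \text{for }p\in V,\ |w|\le2 .
\label{rc}
\end{equation}
The counterterms of order $r$ enter these functions as
\begin{equation}
L_{r,4}=u_r+\cdots,\qquad
L_{r,2}=s_r+\frac12\int_qu_r(p,-p,q,-q)\,C^\Lambda(q)+\cdots,
\label{triangular}
\end{equation}
where the omitted graphs contain only vertices of lower order. Hence (\ref{rc})
determines $u_r$ and then $s_r$ uniquely. One finds that $u_1=1$ and that $s_1$
is constant. By construction the counterterms depend on $M$ only through
$\bar M$.

Power counting would allow one more divergence, a logarithm in the two-point
function linear in $M-\bar M$. It is excluded by the identity
\begin{equation}
\partial_tL^\Lambda_{r,2}(P,-P)\big|_{t=0}=0\qquad(P\in V).
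\label{nonren}
\end{equation}
To prove it, let $\partial_t$ act on one line of a graph. Suppose first that
cutting this line disconnects the graph. Since all vertices are even, each part
contains one external leg. The line then carries momentum $\pm P$, where
$C^\Lambda$ vanishes for all $t$. Otherwise we may take the momentum $q$ of the
line as a loop variable. At $t=0$ the integrand is $M(q)-\bar M(q)$ times an
$H_0$-periodic function of $q$, so its integral is zero.

\subsection{The flow near the valleys}

Polchinski's equation \cite{pol} reads, with a dot for $\partial_\Lambda$ and
$p_I=\sum_{i\in I}p_i$,
\begin{align}
\dot L_{r,n}={}&\frac12\int_q\dot C(q)\,L_{r,n+2}(p_1,\dots,p_n,q,-q)\nonumber\\
&-\frac12\sum_{r'+r''=r}\ \sum_{I\subset\{1,\dots,n\}}
L_{r',|I|+1}\big((p_i)_{i\in I},-p_I\big)\,\dot C(p_I)\,
L_{r'',n-|I|+1}\big((p_i)_{i\notin I},p_I\big),
\label{pol}
\end{align}
where $r',r''\ge1$. Its two terms come from differentiating a line which does not,
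or does, disconnect the graph.

Fix a maximal order $r_0$ and put $n_0=2r_0+2$. Fix $R$ larger than all the
external $|k_i|$ and such that $\epsilon\ge3d^2/R^2$. Then $\dot C$ is supported
where $d<Ra\Lambda$. Next choose $\eta>0$ so small that $n_0R\eta<1$, that
$M_t>0$ wherever $d\le R\eta$, and that every nonzero sum of at most $n_0$ valleys
lies farther than $n_0R\eta$ from zero. This is possible because there are
finitely many such sums. Put $\Lambda_0=\eta/a$. The counterterms do not depend
on $r_0$, $R$ or $\eta$.

This choice has the following effect for $1\le\Lambda\le\Lambda_0$. If at most
$n_0$ momenta $P_i+ak_i$ with $|k_i|\le R\Lambda$ add up to zero in $\mathcal{B}$,
then $\sum P_i=0$ and $\sum k_i=0$ separately. So (\ref{pol}) closes on the
functions
\begin{equation}
F^\Lambda_{r,n}=a^{n-4}L^\Lambda_{r,n}(P_1+ak_1,\dots,P_n+ak_n),\qquad
\sum P_i=0,\quad\sum k_i=0,\quad|k_i|\le R\Lambda .
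\end{equation}
All powers of $a$ cancel, and with the arguments as in (\ref{pol}) we get
\begin{equation}
\dot F_{r,n}=\frac12\sum_{P\in V}\int\frac{d^4k}{(2\pi)^4}\,\dot c_P(k)F_{r,n+2}
-\frac12\sum_{r'+r''=r}\ \sum_{I:\,P_I\in V}
F_{r',|I|+1}\,\dot c_{P_I}(k_I)\,F_{r'',n-|I|+1}.
\label{flow}
\end{equation}
Here $\dot c_P(k)=a^2\dot C(P+ak)$ for $|k|\le R\Lambda$, and $\dot c_P=0$
elsewhere.

Write $\partial=\partial_k^w\partial_t^j$, with $k_1,\dots,k_{n-1}$ as independent
momenta, and assign it the weight $|\partial|=|w|+2j$. Put $\xi=a\Lambda$,
$y=k/\Lambda$ and $e=\xi^{-2}\epsilon(P+\xi y)$. Then
\begin{equation}
\dot c_P=\Lambda^{-3}\,\frac{2e\,\chi'(e)}{e+\Lambda^{-2}M_t(P+\xi y)} .
\end{equation}
The function $e$ is smooth in $(\xi,y)$ and equals $E_P(y)$ at $\xi=0$. The
denominator is at least $1$ on the support. If $\dot c^{\,0}_P$ denotes the value
at $\xi=0$, it follows that
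\begin{equation}
|\partial\dot c_P|+|\partial\dot c^{\,0}_P|\le C\Lambda^{-3-|\partial|},\qquad
|\partial(\dot c_P-\dot c^{\,0}_P)|\le
C\,\frac{\Lambda}{\Lambda_0}\,\Lambda^{-3-|\partial|}.
\label{cbound}
\end{equation}

\subsection{Uniform bounds}

Let $\|\cdot\|_\Lambda$ be the supremum over the valley labels, over
$|k_i|\le R\Lambda$ and over $t\in[0,1]$. Let $\mathcal{P}$ denote polynomials
with nonnegative coefficients, independent of $a$ and $\Lambda$, which may change
from line to line. With the degree $\delta=4-n-|\partial|$, we show that
\begin{equation}
\|\partial F^\Lambda_{r,n}\|_\Lambda\le\Lambda^\delta\,\mathcal{P}(\ln\Lambda),
\qquad1\le\Lambda\le\Lambda_0,
\label{bound}
\end{equation}
and that the coefficients of $u_r$ and $s_r$ are at most
$\mathcal{P}(\ln\Lambda_0)$.

We proceed upward in $r$, and downward in $n$ at fixed $r$. The right side of
(\ref{flow}) then involves only functions already bounded. The loop integral
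covers a volume $O(\Lambda^4)$, so (\ref{cbound}) gives
\begin{equation}
\|\partial\dot F^\Lambda_{r,n}\|_\Lambda\le
\Lambda^{\delta-1}\mathcal{P}(\ln\Lambda).
\label{rhs}
\end{equation}
The induction step has four parts.

(i) Let $\delta\ge0$. This means that $n=4$ and $|\partial|=0$, or that $n=2$ and
$|\partial|\le2$. At the base point $k=0$, $t=0$, the value of
$\partial F^{\Lambda=1}_{r,n}$ is fixed by (\ref{rc}) or by (\ref{nonren}).
Integrating (\ref{rhs}) upward from $1$ gives (\ref{bound}) at the base point.

(ii) At $\Lambda=\Lambda_0$ the propagator is
$[1-\chi(\epsilon/\eta^2)]/(\epsilon+a^2M_t)$. It is bounded on $\mathcal{B}$
uniformly in $a$, as are its $p$-derivatives, and each $\partial_t$ brings a factor
$a^2$. Each $\partial_k$ is $a\partial_p$. A graph whose vertices are already
bounded therefore contributes at most $a^{-\delta}\mathcal{P}(\ln\Lambda_0)$ to
$\partial F^{\Lambda_0}_{r,n}$. For $n\ge6$ all graphs are of this kind.

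For $n=4$, part (i) and (\ref{triangular}) now bound $u_r$ on the quartets by
$\mathcal{P}(\ln\Lambda_0)$. This bounds its coefficients, by the choice of
$\mathcal{S}_4$. For $n=2$, the same argument bounds the derivatives of $s_r$ up
to second order on $V$, and hence its coefficients. So (\ref{bound}) holds at
$\Lambda=\Lambda_0$ for every $\partial$.

(iii) Let $\delta<0$. The domains grow with $\Lambda$, so we may integrate
(\ref{rhs}) downward:
\begin{equation}
\|\partial F^\Lambda_{r,n}\|_\Lambda\le\Lambda_0^\delta\,\mathcal{P}(\ln\Lambda_0)
+\int_\Lambda^{\Lambda_0}dx\,x^{\delta-1}\mathcal{P}(\ln x)
\le\Lambda^\delta\,\mathcal{P}(\ln\Lambda).
\end{equation}

(iv) For $\delta=0,1,2$, in this order, we leave the base point. The domain is
convex, so
\begin{equation}
\|\partial F\|_\Lambda\le\max|\partial F|_{\rm base}
+C\Lambda\max\|\partial_k\partial F\|_\Lambda+\|\partial_t\partial F\|_\Lambda .
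\label{taylor}
\end{equation}
The last two functions have degrees $\delta-1$ and $\delta-2$, and are already
bounded. This completes the proof of (\ref{bound}).

\subsection{The continuum limit}

Introduce fields $\Phi_P=\Phi_{-P}^*$ on $\mathbb{R}^4$, with the Lagrangian
\begin{equation}
\mathcal{L}=\frac12\sum_{P\in V}\Phi_{-P}\big[E_P(-i\partial)+m_P^2\big]\Phi_P
+\frac g{4!}\sum_{\rm quartets}\Phi_{P_1}\Phi_{P_2}\Phi_{P_3}\Phi_{P_4}.
\label{cont}
\end{equation}
We regularize it with the propagators
$[\chi(E_P/\Lambda_0^2)-\chi(E_P/\Lambda^2)]/(E_P+M_t(P))$. We add constant quartic
counterterms and quadratic counterterms of degree at most two in $k$, and fix them
by the conditions (\ref{rc}) at $k=0$. The identity (\ref{nonren}) holds for this
theory too, the shift now acting on the valley labels around a loop. Its vertex
functions obey (\ref{flow}) with $\dot c^{\,0}$ in place of $\dot c$, and reduce
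to the bare vertices at $\Lambda_0$. So the proof of (\ref{bound}) applies to
them.

Let $F$ and $F'$ belong to any two of these theories, lattice or continuum, with
$\Lambda_0\le\Lambda_0'$. We claim that
\begin{equation}
\|\partial(F-F')^\Lambda_{r,n}\|_\Lambda\le
\Lambda_0^{-1}\Lambda^{\delta+1}\mathcal{P}(\ln\Lambda_0),\qquad
1\le\Lambda\le\Lambda_0 .
\label{conv}
\end{equation}
At $\Lambda=\Lambda_0$ this follows from (\ref{bound}). For smaller $\Lambda$ we
use the same order of induction. In the difference of the two equations
(\ref{flow}), each term contains either a difference of earlier vertex functions
or a difference of propagators. By (\ref{cbound}) and (\ref{bound}),
\begin{equation}
\|\partial(\dot F-\dot F')^\Lambda_{r,n}\|_\Lambda\le
\Lambda_0^{-1}\Lambda^{\delta}\,\mathcal{P}(\ln\Lambda_0).
\end{equation}
For $\delta\le-1$ we integrate downward from $\Lambda_0$, which costs at most one
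more logarithm. For $\delta\ge0$ the difference vanishes at the base point when
$\Lambda=1$, so we integrate upward and then use (\ref{taylor}). This proves
(\ref{conv}).

Finally set $t=1$. By the convolution property of Gaussian integrals,
$\mathcal{A}_n$ is the sum of the connected graphs with vertices $L^{\Lambda=1}$
and lines $G-C^{\Lambda=1}=\chi(\epsilon/a^2)G$. There are finitely many of them
at each order. After rescaling, each line is supported in $|k|\le R$ around a
valley and equals $\chi(E_P)/(E_P+m_P^2)+O(a)$, which is bounded since $m_P^2>0$.
Each vertex is evaluated inside the domain of (\ref{conv}) with $\Lambda=1$.

Comparing two continuum cutoffs shows that the amplitudes of (\ref{cont}) have a
limit. Comparing the lattice with the continuum shows that the functions
(\ref{amp}) differ from this limit by $O(a\ell^c)$. Since $r_0$ and $R$ can be
taken arbitrarily large, (C) is proved, and with it the main result.

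\section{The beta function}

For the model (\ref{mbg}) we have $\bar M=m^2+8\mu^2$ and
$M-\bar M=-2\mu^2\sum_\nu\cos p_\nu$. Setting $t=0$ thus removes the
nearest-neighbor bonds. By hypercubic symmetry and (\ref{triangular}), each $s_r$
is, inductively, a combination of $1$ and $\epsilon$. The bare action therefore
keeps its original form. Only the on-site mass, $K$ and $\lambda$ receive
counterterms, and the tree-level tuning $J=\mu^2a^2$ of Ref.~\cite{mbg} is exact
to all orders when the action is written in terms of the renormalized field.

At $t=0$ the lattice separates into sixteen sublattices of spacing $2a$. After the
rescaling $\varphi=2\psi$, each carries the ordinary nearest-neighbor theory with
coupling $16g$. The counterterms, and hence the running of the bare coupling, are
those of this theory at every order. Its beta function for a coupling $u$ begins
with $3u^2/(16\pi^2)-\frac{17}3u^3/(16\pi^2)^2$ \cite{lw}. For
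$g_0=\lambda/(4K)^2$ we find, up to terms which vanish with $a$,
\begin{equation}
-a\frac{dg_0}{da}=\frac3{\pi^2}\,g_0^2-\frac{17}{3\pi^4}\,g_0^3+O(g_0^4).
\end{equation}
The first coefficient agrees with $\lambda_2=\frac32\kappa N\ell+O(1)$ for $N=16$.
No mass ratios occur here. They appear in the beta function of Ref.~\cite{mbg}
because $m$ is varied there at fixed $\mu$.

\section{Effective Lagrangian}

Assume (\ref{one}) and (\ref{two}). The kinetic term $\epsilon$ then couples only
sites whose difference lies in
$H^\perp=\{x\in\mathbb{Z}^4:\ e^{ih\cdot x}=1\ \text{for all }h\in H\}$. Let $x$
run over representatives of the $|H|$ cosets of $H^\perp$. According as $V$
consists of one or of two cosets of $H$, define the real or complex fields
\begin{equation}
\phi_x=|H|^{-1/2}\sum_{P'\in V}e^{iP'\cdot x}\Phi_{P'},\qquad
\psi_x=|H|^{-1/2}\sum_{h\in H}e^{ih\cdot x}\Phi_{P+h}.
\end{equation}
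By (\ref{quartet}) and the orthogonality of characters, the sum over quartets in
(\ref{cont}) equals $|H|\sum_x\phi_x^4$ in the first case and
$6|H|\sum_x|\psi_x|^4$ in the second. So the only continuum theories obtained with
one coupling are copies of the real or of the complex quartic model, linked by a
mass matrix alone.

The complex case occurs, for example, with
$\epsilon=(\cos p_1-\cos\theta)^2/\sin^2\theta+4\sum_{\nu>1}\sin^2(p_\nu/2)$ and
any $0<\theta<\pi/2$, commensurate or not. For the model (\ref{mbg}) we obtain,
with $x\in\{0,1\}^4$ and addition modulo $2$,
\begin{equation}
\mathcal{L}=\sum_x\Big[\frac12(\partial\phi_x)^2+\frac{m^2+8\mu^2}2\,\phi_x^2
+\frac{16g}{4!}\,\phi_x^4\Big]-\mu^2\sum_{x,\nu}\phi_x\phi_{x+e_\nu}.
\label{final}
\end{equation}
This corrects the sixteen-component Lagrangian proposed in Ref.~\cite{mbg}, whose
interaction contains only $\Phi_P^4$ and $\Phi_P^2\Phi_{P'}^2$. Momentum
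conservation also allows $16\cdot15\cdot14/24=140$ products of four distinct
fields. Each of them appears in (\ref{cont}) with coefficient $g$.

If $\epsilon$ has hypercubic symmetry, the criterion also restricts the number of
particles to
\begin{equation}
N=n^4,\quad2n^4\quad\text{or}\quad8n^4,\qquad n=1,2,\dots
\label{species}
\end{equation}
Indeed, the rotation by $\pi/2$ in both the $(12)$ and $(34)$ planes permutes the
at most two cosets in (\ref{one}). Its square $p\to-p$ must then fix each of them.
So there is one coset, and $N$ is the index of $H^\perp$.

The coordinates of the vectors of $H^\perp$ form a group $n\mathbb{Z}$. By
reflections and permutations, $2n\mathbb{Z}^4\subset H^\perp\subset n\mathbb{Z}^4$.
Thus $H^\perp/2n\mathbb{Z}^4$ is a nonzero subspace of $\mathbb{Z}_2^4$ invariant
under permutations. It is the whole space, the vectors of even weight, or
$\{0000,1111\}$, which gives (\ref{species}). Each value is realized by
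$\epsilon=\sum_{x\in X}(1-\cos p\cdot x)$, with $X$ a finite hypercubically
symmetric set of generators of the corresponding sublattice. The models of
Refs.~\cite{bmp} and \cite{mbg} are the cases $N=2$ and $N=16$.

\section{Conclusion}

A four-dimensional lattice scalar field with several nondegenerate valleys is
renormalizable with its on-site coupling exactly when (\ref{one}) and (\ref{two})
hold. The question is decided at two loops, and the example (\ref{counter}) shows
that one loop is not enough. When the conditions hold, the mass splittings
between valleys related by $H$ require no counterterm. When they fail, the model
can still be renormalized with one finite-range quartic coupling for each class
of quartets.

These results are perturbative and concern the symmetric vacuum. They do not
assert the existence of an interacting continuum limit at finite $g$. The
necessity of (\ref{two}) refers to a kinetic term which is held fixed at order
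$g$. Letting its shape run with the cutoff would introduce further adjustable
couplings, and we have not studied that possibility or the ordered phases.

\end{document}
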